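\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}

\title{Maximum partial spreads by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurz determined the maximum size of a partial $k$-spread in $\F_2^n$ for $k\ge4$ and $n\equiv2\pmod k$. We give a short, self-contained proof. The upper bound comes from sorting the linear equations of the members by their first nonzero coefficient and making one basis exchange. It uses no holes, divisibility conditions or hyperplane averages. The same argument proves the more general theorem of N\u{a}stase and Sissokho over every finite field.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial $k$-spread} in $\F_q^n$ is a set of $k$-dimensional subspaces, any two of which meet only in $0$. Its maximum possible size is denoted by $A_q(n,2k;k)$. We give a new proof of the following result.

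\begin{theorem}[Kurz {\cite[Theorem 4.3]{Kurz}}]\label{thm:K}
Let $k\ge4$, $t\ge1$ and $n=k(t+1)+2$. Then
\[
A_2(n,2k;k)=\frac{2^n-3\cdot2^k-1}{2^k-1}.
\]
\end{theorem}

Write $[m]=1+q+\dots+q^{m-1}$, with $[0]=0$. Theorem~\ref{thm:K} is the case $q=r=2$ of a later theorem, which our argument also proves.

\begin{theorem}[N\u{a}stase and Sissokho \cite{NS}]\label{thm:NS}
Let $q$ be a prime power and $n=k(t+1)+r$, where $t\ge1$, $r\ge0$ and $k>[r]$. Then
\[
A_q(n,2k;k)=\frac{q^n-q^{k+r}}{q^k-1}+1.
\]
\end{theorem}

\subsection*{Previous proofs}
The lower bounds are due to Beutelspacher \cite{Beu}. The earlier proofs of the upper bounds follow his idea of studying the \emph{holes}, that is, the points not covered by the partial spread. Kurz combines the Drake--Freeman bound \cite{DF}, Heden's theorem on tails of vector space partitions \cite{Heden}, and two analyses of hyperplane sections. N\u{a}stase and Sissokho use a descent through hyperplanes with few holes. That descent was streamlined in \cite{Packing} and recast in terms of divisible codes by Honold, Kiermaier and Kurz \cite{HKK} and by Kiermaier and Kurz \cite{KK}.

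The last form is the simplest earlier proof I know. Cut down to what Theorem~\ref{thm:K} needs, it has the following steps.
\begin{enumerate}
\item[(a)] A partial spread with one member too many has $2^{k+1}+1$ holes.
\item[(b)] The number of holes in any hyperplane is congruent to the total modulo $2^{k-1}$.
\item[(c)] This divisibility property passes to hyperplane sections, with the modulus halved.
\item[(d)] By averaging, some hyperplane contains fewer than half of any nonempty set of points.
\item[(e)] Applying (d) three times, and rounding by (b) and (c), gives subspaces of codimension $1$, $2$, $3$ with at most $2^{k-1}+1$, $1$, $0$ holes. But the last number must be odd.
\end{enumerate}
For Theorem~\ref{thm:NS} the descent is longer, and the residues must be tracked along the way.

\subsection*{What is new}
We do not study the holes or the sections of the partial spread, and we use none of (a)--(e). We count the linear equations of the members in one well-chosen basis. The only tools are linear algebra and the pigeonhole principle, and the passage to general $q$ and $r$ needs no extra step. The hypothesis on $k$ is explained by the last line of the proof: $k$ integers must each exceed a fixed value, and the total excess available is $[r]$.

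The ingredients come from coding theory. The exchange in Step~2 below is a form of the classical argument for the Griesmer bound \cite{Gri,SS}. The list in Step~1 is the simplex concatenation used to transfer that bound to additive codes; see Ball, Lavrauw and Popatia \cite{BLP}, and Kurz \cite{Additive}, who also relates bounds for additive codes to divisible codes. The correspondence between partial spreads and additive codes is known as well \cite{BGMZ,MR}. In \cite[Section~3]{MR} it is used in the opposite direction, with Theorem~\ref{thm:NS} imported to bound the length of codes.

The contribution of this note is the observation that Griesmer's elementary argument already gives the sharp upper bounds in Theorems~\ref{thm:K} and~\ref{thm:NS}, and the direct proof that results. I have not seen this derivation in the literature. No cited result is used in the proofs.

\section{Proof of Theorem~\ref{thm:K}}\label{sec:binary}

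Put $h=n-k=tk+2$ and $\ell=\sum_{s=0}^{t-1}2^{sk+2}$. Then $\ell(2^k-1)=2^h-4$, and the claimed maximum equals $\ell2^k+1$.

\subsection*{Upper bound}
Let $U_1,\dots,U_N$ be a partial $k$-spread in $\F_2^n$.

\medskip\noindent\emph{Step 1: list the equations.}
For each $i$, write down the $2^h-1$ nonzero linear forms that vanish on $U_i$. Keeping repetitions, we get a list of $N(2^h-1)$ forms. Given an ordered basis $b_1,\dots,b_n$, the \emph{level} of a form $f$ is the least $j$ with $f(b_j)\ne0$. Let $w_j$ be the number of listed forms of level $j$. Choose the basis so that $(w_1,\dots,w_n)$ is lexicographically least.

The vector $b_1$ lies in at most one $U_i$. For every other $i$, exactly half of the $2^h$ forms vanishing on $U_i$ are nonzero at $b_1$. Hence
\begin{equation}\label{eq:first}
w_1\ge(N-1)2^{h-1}.
\end{equation}

\medskip\noindent\emph{Step 2: exchange.}
Fix $j<n$. Some value $\alpha\in\F_2$ of the ratio $f(b_{j+1})/f(b_j)$ is taken by at least half of the listed forms of level $j$. Replace the pair $(b_j,b_{j+1})$ by $(b_{j+1}-\alpha b_j,\,b_j)$. This leaves $w_1,\dots,w_{j-1}$ unchanged. Level $j$ loses exactly its forms of ratio $\alpha$, and gains exactly the $w_{j+1}$ forms that had level $j+1$. By minimality the gain is at least the loss, so
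\begin{equation}\label{eq:half}
w_{j+1}\ge w_j/2.
\end{equation}

\medskip\noindent\emph{Step 3: add up.}
By \eqref{eq:first} and \eqref{eq:half}, $w_j\ge(N-1)2^{h-j}$ for all $j$. So the first $h$ levels contain at least $(N-1)(2^h-1)$ of the $N(2^h-1)$ forms. The last $k$ levels therefore satisfy
\[
w_{h+1}+\dots+w_{h+k}\le2^h-1=\ell(2^k-1)+3.
\]
Suppose that $N-1>\ell2^k$. Then for $1\le i\le k$ the integer $w_{h+i}$ is larger than the integer $\ell2^{k-i}$, so
\[
w_{h+1}+\dots+w_{h+k}\ge\ell(2^k-1)+k.
\]
This contradicts $k\ge4$. Hence $N\le\ell2^k+1$.

\subsection*{Lower bound}
We recall the standard construction (see \cite{Beu,HKK}) of a partial spread of size $1+\sum_{s=1}^{t}2^{sk+2}=\ell2^k+1$, by induction on $t\ge0$. For $t=0$, take one $k$-dimensional subspace. For $t\ge1$, let $K$ be a $k$-dimensional subspace of the field $E=\F_{2^h}$, and identify $\F_2^n$ with $K\times E$. The $2^h=2^{tk+2}$ subspaces
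\[
\{(x,ax):x\in K\},\qquad a\in E,
\]
meet each other and $\{0\}\times E$ only in $0$. Add to them the partial spread in $\{0\}\times E\cong\F_2^{n-k}$ given by induction. \qed

\section{Proof of Theorem~\ref{thm:NS}}

The proof is the same. Put $h=n-k$ and $\ell=\sum_{s=0}^{t-1}q^{sk+r}$. Then $[h]=\ell[k]+[r]$, and the claimed maximum equals $\ell q^k+1$. The construction above, with $E=\F_{q^h}$, gives a partial spread of size $1+\sum_{s=1}^{t}q^{sk+r}=\ell q^k+1$.

For the upper bound, list for each $U_i$ one form from each of the $[h]$ classes of proportional nonzero forms vanishing on $U_i$. Define the $w_j$ and choose the basis as in Step~1. If $b_1\notin U_i$, then $[h]-[h-1]=q^{h-1}$ of the forms listed for $U_i$ are nonzero at $b_1$. Thus $w_1\ge(N-1)q^{h-1}$.

In Step~2 the ratio now has $q$ possible values, so the same exchange gives $w_{j+1}\ge w_j/q$. Hence $w_j\ge(N-1)q^{h-j}$ for all $j$, and the first $h$ levels contain at least $(N-1)[h]$ of the $N[h]$ forms. Therefore
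\begin{equation}\label{eq:main}
\sum_{i=1}^{k}\left\lceil\frac{N-1}{q^i}\right\rceil\le\sum_{i=1}^k w_{h+i}\le[h].
\end{equation}
If $N-1>\ell q^k$, the left side is at least $\ell[k]+k$. The right side is $\ell[k]+[r]$, so $k\le[r]$, contrary to the hypothesis. \qed

\section{Remarks}

\noindent\emph{The smallest case.}
A partial $4$-spread of size $66$ in $\F_2^{10}$ would turn \eqref{eq:main} into $33+17+9+5\le63$. The left side is $64$.

\medskip\noindent\emph{The case $k=3$.}
The formula of Theorem~\ref{thm:K} fails for $k=3$, since $A_2(8,6;3)=34$ by \cite{EJSSS}. For $N=34$, inequality \eqref{eq:main} holds with equality: $17+9+5=31$. It also holds for $N=35$. So for $k\le[r]$ our argument does not replace the finer methods of \cite{DF,HKK}.

\medskip\noindent\emph{The coding interpretation.}
For $N\ge2$, evaluating the listed forms at the vectors of $\F_q^n$ gives a linear code of length $N[h]$, dimension $n$ and minimum distance $(N-1)q^{h-1}$. Inequality \eqref{eq:main} is the Griesmer bound for this code. Equivalently, it is the second bound of \cite{BLP} for the additive code $x\mapsto(x+U_1,\dots,x+U_N)$. Thus a reader who knows the Griesmer bound can skip Step~2.

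\end{document}
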